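\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Sums and products of $\beta$-spectra with a Gaussian term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interlacing eigenvalues of the minors of a random matrix with given spectrum make sense for every $\beta>0$, and the finitized bead process is the case of a projection. The sum of two such matrices is in general only known to exist as a signed object, and its positivity is a conjecture of R\"osler and of Gorin and Marcus. We prove positivity for every $\beta$, every size $N$ and every pair of spectra, provided the sum includes an independent Gaussian term. It suffices that the variance of its diagonal entries be one eighth of the squared diameter of the narrower spectrum, whatever $N$, $\beta$ and the other spectrum may be. The same method gives positive product formulas, with explicit thresholds, for all root systems, and in particular for Jack and multivariate Jacobi polynomials. The conjecture without a Gaussian term is not settled here. We reduce it to finding a Markov kernel of bounded range which commutes with Dyson Brownian motion.
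\end{abstract}

\maketitle

\section{Introduction}

Consider an $N\times N$ Hermitian matrix with prescribed eigenvalues $a=(a_1,\dots,a_N)$ and uniformly random eigenvectors, and place the eigenvalues $x^{(j)}$ of its $j\times j$ corner on the $j$-th of $N$ parallel lines. Particles on neighbouring lines interlace. Fleming, Forrester and Nordenstam \cite{FFN} showed that the choice $a=(1^q,0^p)$ gives a finitization of the bead process of Boutillier \cite{Bo}. In their construction, which rests on \cite{FR}, line $j-1$ consists of the roots of
\begin{equation}\label{1.1}
\sum_{i=1}^j q_i\prod_{l\ne i}\big(x-x^{(j)}_l\big),
\end{equation}
with $(q_1,\dots,q_j)$ a Dirichlet vector. Giving all the Dirichlet parameters the value $\theta=\beta/2$ defines the $\beta$-corners process for every $\beta>0$, although it comes from an invariant matrix ensemble only for $\beta=1,2,4$. The role of the diagonal entries is played by $d_j=\sum_i x^{(j)}_i-\sum_i x_i^{(j-1)}$, and their Laplace transform is the multivariate Bessel function \cite{GM},
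\begin{equation}\label{1.2}
\mathbb E\, e^{\langle d,\xi\rangle}=J(a,\xi).
\end{equation}

Matrices can be added, and one would like to add $\beta$-corners processes too. Diagonal entries add, so the spectrum $c$ of a sum of independent terms with spectra $a$ and $b$ should have a law $\mu$ satisfying
\begin{equation}\label{1.3}
\int J(c,\xi)\,\mu(dc)=J(a,\xi)J(b,\xi).
\end{equation}
That (\ref{1.3}) is solved by a probability measure was conjectured by R\"osler \cite{R03} for general root systems (see also \cite{RV}). It was conjectured by Gorin and Marcus \cite{GM} in the present setting, together with the analogue for products. It is a continuous relative of Stanley's conjecture on products of Jack polynomials \cite{St}. Positivity is known in the cases coming from symmetric spaces, for radial averages \cite{R03}, for certain families of type $B$ \cite{R07}, and for multiplicity one \cite{BBO}. The limiting convolution at high temperature \cite{BCG} has recently been shown positive by Mergny \cite{Me}. One may also add a Gaussian $\beta$-ensemble to a single deterministic spectrum \cite{PX}, since this is Dyson Brownian motion.

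The objective of this paper is a positivity theorem for two deterministic spectra which places no restriction on $\beta$ or $N$. Write $L(a)=\max_i a_i-\min_i a_i$. We show that there is a probability measure $\mu$ with
\begin{equation}\label{1.4}
\int J(c,\xi)\,\mu(dc)=e^{t|\xi|^2}J(a,\xi)J(b,\xi)
\qquad\text{whenever}\qquad
t\ge \tfrac1{16}\min\big(L(a),L(b)\big)^2 .
\end{equation}
In matrix language this is the spectrum of $A+B+G$, where $G$ is a Gaussian $\beta$-ensemble whose diagonal entries have variance $2t$. For products of positive definite matrices the corresponding threshold is $2\log\cosh(L/4)$, with $L$ the diameter of the logarithm of one spectrum. It thus grows only linearly in $L$.

This falls short of the conjecture, which is the case $t=0$. The eigenvalues of $G$ have mean square $2t(1+\theta(N-1))$. At the threshold, $G$ is therefore on the scale of the narrower summand when $\beta N$ is bounded, but it dominates that summand when $\beta N$ is large.

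In Sections 2 and 3 we construct, for sums and for products respectively, a function $U_f(x,y)$ which plays the part of $f(x+y)$ for a symmetric test function $f$. In Section 4 we show that it obeys the backward equation of a system of Dyson particles which carry the drifts $a_i$ and exchange positions. The exchange rate has one contribution of indefinite sign. The key observation is that the Gaussian term completes it to a square. Positivity then follows from a minimum principle, as in R\"osler's proof that Dunkl's intertwining operator is positive \cite{R99}. The product formulas are deduced in Section 5, for all root systems. Section 6 specializes them to the finitized bead process and to the Jacobi ensembles on its lines. Section 7 gives the reduction of the case $t=0$. A calculation on the reflecting hyperplanes is kept for the Appendix.

\section{Additive model}

Let $R\subset\R^N$ be a root system with positive roots $R_+$, reflections $\sigma_\alpha$ and reflection group $W$. Let $k_\alpha\ge0$ be a $W$-invariant multiplicity, and abbreviate $y_\alpha=\langle\alpha,y\rangle$. The setting of the Introduction is $R_+=\{e_i-e_j\}_{i<j}$ with $k_\alpha=\theta$, which we call type $A$. Sums over $\alpha$ run over $R_+$.

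For an odd function $g$ define
\begin{align}
\cD_\xi&=\partial_\xi+\sum_\alpha k_\alpha\,\xi_\alpha\, g(y_\alpha)(1-\sigma_\alpha),\label{2.1}\\
\cL&=\Delta+\sum_\alpha k_\alpha\Big(2g(y_\alpha)\partial_\alpha+|\alpha|^2g'(y_\alpha)(1-\sigma_\alpha)\Big),\label{2.2}
\end{align}
where $(\sigma_\alpha f)(y)=f(\sigma_\alpha y)$. At the poles of $g$ each summand is understood by continuity.

In this section $R$ is reduced, $g(z)=1/z$, and the \emph{test functions} are the polynomials. We refer to this as the \emph{flat} case. The following facts are standard \cite{Du89,Du91,RV}. The Dunkl operators $\cD_\xi$ commute, lower the degree by one, and satisfy $w\cD_\xi w^{-1}=\cD_{w\xi}$ and $\cL=\sum_i\cD_{e_i}^2$. The Dunkl kernel $E(x,\zeta)$ is entire and symmetric in its two arguments, and
\[
\cD^x_\xi E(x,\zeta)=\langle\xi,\zeta\rangle E(x,\zeta),\qquad E(0,\zeta)=1,\qquad E(wx,w\zeta)=E(x,\zeta).
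\]
It has an expansion $E=\sum_{n\ge0}E_n$, with $E_n$ a real polynomial which is homogeneous of degree $n$ in each argument. Thus
\begin{equation}\label{2.3}
\cD^x_\xi E_n(x,\zeta)=\langle\xi,\zeta\rangle E_{n-1}(x,\zeta).
\end{equation}
The Bessel function is $J(x,\zeta)=|W|^{-1}\sum_wE(x,w\zeta)$, with homogeneous parts $J_n$. By \cite{R99}, for real $x$ there is a probability measure $\nu_x$ on the convex hull of $Wx$ such that
\begin{equation}\label{2.4}
J(x,\zeta)=\int e^{\langle\eta,\zeta\rangle}\,\nu_x(d\eta).
\end{equation}

For a polynomial $f$, define its Dunkl translate by the finite sum
\begin{equation}\label{2.5}
U_f(x,y)=\sum_{n\ge0}\big(E_n(x,\cD)f\big)(y),
\end{equation}
in which $\cD_{e_i}$ has been substituted for $\zeta_i$. This operation does not preserve positivity in general \cite{TX}. We will make essential use of the invariance of $f$, through part (b) of the next lemma.

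\begin{lemma}\label{L1}
For a $W$-invariant test function $f$ we have
\begin{itemize}
\item[(a)] $U_f(0,y)=f(y)$;
\item[(b)] $U_f(wx,wy)=U_f(x,y)$ for $w\in W$;
\item[(c)] $\cD^x_\xi U_f=\cD^y_\xi U_f$ for $\xi\in\R^N$;
\item[(d)] $\cL^yU_f=U_{\cL f}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $E_0=1$ and $E_n(0,\cdot)=0$ for $n\geq1$. The equivariance of the Dunkl operators and of $E_n$ gives $wE_n(x,\cD)w^{-1}=E_n(wx,\cD)$. Applying this to $f=w^{-1}f$ and evaluating at $wy$ gives (b). Part (c) is (\ref{2.3}) with $\zeta$ replaced by $\cD$. Part (d) follows from commutativity.
\end{proof}

\section{Multiplicative model}

Now let $R$ be crystallographic, not necessarily reduced, with weight lattice $P$. In type $A$ we take $P=\mathbb Z^N$, which only adds an exponential in the centre of mass. In the \emph{hyperbolic} case $g(z)=\frac12\coth(z/2)$, and the test functions are the real linear combinations of the $e^{\langle\mu,y\rangle}$ with $\mu\in P$. They carry the real scalar product
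\[
(f_1,f_2)=\int f_1(iy)\overline{f_2(iy)}\prod_\alpha|\sin(y_\alpha/2)|^{2k_\alpha}\,dy ,
\]
where the integral is over the torus of periods. The group $W$ acts orthogonally.

Put $\rho=\frac12\sum_\alpha k_\alpha\alpha$. The operators (\ref{2.1}) are now those of Heckman \cite{He}, and the Cherednik operators are
\begin{equation}\label{3.1}
Y_\xi=\cD_\xi-\tfrac12\sum_\alpha k_\alpha\xi_\alpha\sigma_\alpha .
\end{equation}
We use the following facts from \cite{Op}.
\begin{itemize}
\item The $Y_\xi$ commute and are symmetric for the scalar product.
\item The test functions are the direct sum of finite dimensional spaces $V_\lambda$, one for each dominant $\lambda\in P$. Each $V_\lambda$ is stable under $W$ and under the $Y_\xi$. An invariant polynomial $p(Y)$ acts on it as the scalar $p(\lambda+\rho)$.
\item The invariants in $V_\lambda$ are the multiples of the Heckman--Opdam polynomial, which does not vanish at $0$.
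\end{itemize}
We write $P_\lambda$ for this polynomial, normalized by $P_\lambda(0)=1$. In type $A$ it is the Jack polynomial in $e^{y_1},\dots,e^{y_N}$. One has $\sum_iY_{e_i}^2=\cL+|\rho|^2$ (see \cite{Sc}), so $\cL$ acts on $V_\lambda$ as
\[
\epsilon_\lambda=\langle\lambda,\lambda+2\rho\rangle .
\]

Choose an orthonormal basis $\{\phi_j\}$ of $V_\lambda$ with $\phi_1$ proportional to $P_\lambda$, and set
\begin{equation}\label{3.2}
U_{P_\lambda}(x,y)=(P_\lambda,P_\lambda)\sum_j\phi_j(x)\phi_j(y).
\end{equation}
Define $U_f$ for all invariant test functions by linearity.

The \emph{circular} case is obtained by replacing $x,y$ by $ix,iy$ in all these functions, and allowing complex coefficients. The test functions become trigonometric polynomials, and in (\ref{2.1}) and (\ref{2.2}) we take $g(z)=\frac12\cot(z/2)$. Under this substitution the hyperbolic operators $\cD_\xi$ and $\cL$ become $-i$ and $-1$ times the circular ones. In particular the circular $\cL$ has eigenvalue $-\epsilon_\lambda$ on $P_\lambda(iy)$.

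\begin{lemma}\label{L2}
Statements (a)--(d) of Lemma \ref{L1} hold in the hyperbolic and circular cases. Furthermore, in the hyperbolic variables,
\begin{equation}\label{3.3}
\frac1{|W|}\sum_wU_{P_\lambda}(wx,y)=P_\lambda(x)P_\lambda(y).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat the hyperbolic case with $f=P_\lambda$. For $j>1$ the function $\phi_j$ is orthogonal to the invariants, so its average over $W$ is zero. This gives (\ref{3.3}), and putting $x=0$ gives (a). In the basis $\{\phi_j\}$ the elements of $W$ act by orthogonal matrices, which gives (b). By (\ref{3.1}), $\cD_\xi$ preserves $V_\lambda$ and acts on it by a symmetric matrix, which gives (c). Finally (d) holds because $\cL$ is a scalar on $V_\lambda$.
\end{proof}

\section{Realization as a particle system}

The three cases can be treated together. To each we attach a sign $\kappa$ and a second function $h$:
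\[
\begin{array}{c|ccc}
 &\text{flat}&\text{hyperbolic}&\text{circular}\\ \hline
g(z)&1/z&\frac12\coth(z/2)&\frac12\cot(z/2)\\
h(z)&z/4&\tanh(z/4)&\tan(z/4)\\
\kappa&0&1&-1
\end{array}
\]
Fix $a\in\R^N$. In the circular case we assume throughout that $|a_\alpha|<2\pi$ for all $\alpha$. Define
\begin{equation}\label{4.1}
\tau_0(s)=\max_\alpha\frac{|a_\alpha|\,h(s|a_\alpha|)}{|\alpha|^2},\qquad
t_0(a)=\int_0^1\tau_0(s)\,ds .
\end{equation}
Note that $t_0$ is $W$-invariant and does not involve the multiplicities. In type $A$, with $L=L(a)$, its values in the three cases are
\begin{equation}\label{4.2}
t_0=\frac{L^2}{16},\qquad t_0=2\log\cosh\frac L4,\qquad t_0=-2\log\cos\frac L4 .
\end{equation}

Let $t\ge t_0(a)$, and put $\tau(s)=\tau_0(s)+t-t_0(a)$. An invariant test function $f$ lies in a finite dimensional space of invariants which is stable under $\cL$. We may therefore define, for $0\le s\le1$,
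\[
f_s=\exp\Big(\int_0^s\tau(s')\,ds'\;\cL\Big)f,\qquad u_s(y)=U_{f_s}(sa,y).
\]
The map $s\mapsto u_s$ is continuously differentiable and takes values in a finite dimensional space of test functions. Its end values are $u_0=f$ and $u_1=U_{e^{t\cL}f}(a,\cdot)$.

\begin{lemma}\label{L3}
For $0<s\le1$ we have $\partial_su_s=\mathcal A_su_s$, where
\begin{equation}\label{4.3}
\mathcal A_s=\partial_a+\tau(s)\Delta+\sum_\alpha k_\alpha\Big(2\tau(s)g(y_\alpha)\partial_\alpha+r_\alpha(s,y)(\sigma_\alpha-1)\Big)
\end{equation}
and
\begin{equation}\label{4.4}
r_\alpha(s,y)=a_\alpha g(sa_\alpha)-a_\alpha g(y_\alpha)-\tau(s)|\alpha|^2g'(y_\alpha).
\end{equation}
The first term of (\ref{4.4}) is to be omitted when $a_\alpha=0$.
\end{lemma}

\begin{proof}
Write $U=U_{f_s}$. By (d), differentiating $f_s$ contributes $\tau(s)\cL u_s$. Differentiating the first argument contributes $\partial_a^xU(sa,y)$. By (\ref{2.1}) in the variable $x$, this equals
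\[
\cD_a^xU(sa,y)+\sum_{\alpha:\,a_\alpha\ne0}k_\alpha a_\alpha g(sa_\alpha)\big(U(\sigma_\alpha sa,y)-U(sa,y)\big).
\]
By (c) the first term is $\cD_au_s(y)$. By (b), $U(\sigma_\alpha sa,y)=u_s(\sigma_\alpha y)$. All the reflections now act on the one variable $y$. Collecting their coefficients from this sum, from $\cD_a$ and from $\tau\cL$ gives (\ref{4.4}).
\end{proof}

The first term of (\ref{4.4}) is $1/s$ in the flat case. In that form it already occurs in Dunkl's construction of the intertwining operator \cite{Du91}. The last term gives the jump rate of the Dunkl process \cite{RV98}. The middle term has no definite sign, but it is controlled by the other two.

\begin{lemma}\label{L4}
We have $r_\alpha(s,y)\ge0$ whenever $0<s\le1$ and $y_\alpha$ is not a pole of $g$.
\end{lemma}

\begin{proof}
In each of the three cases
\[
-g'(z)=g(z)^2-\frac\kappa4>0,\qquad g(x)=\frac{1+\kappa h(x)^2}{4h(x)} .
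\]
For $x>0$, with $x<2\pi$ in the circular case, it follows that
\begin{equation}\label{4.5}
g(x)-g(z)-h(x)g'(z)=\frac{\big(1-2h(x)g(z)\big)^2}{4h(x)}\ge0 .
\end{equation}
If $a_\alpha=0$ only the last term of (\ref{4.4}) is present, and it is nonnegative. Otherwise put $x=s|a_\alpha|$ and $z=y_\alpha\,\mathrm{sgn}\,a_\alpha$. Since $g$ is odd, and $\tau(s)|\alpha|^2\ge|a_\alpha|h(x)$ by (\ref{4.1}),
\[
r_\alpha(s,y)\ge|a_\alpha|\big(g(x)-g(z)-h(x)g'(z)\big)\ge0 .\qedhere
\]
\end{proof}

The operator (\ref{4.3}) thus has the form of a Markov generator. Take for example the flat case of type $A$ with $t=L^2/16$. The particles start from the second spectrum $b$, and $s$ runs from $1$ down to $0$. They perform Dyson Brownian motion at speed $\tau(s)=sL^2/8$, and particle $i$ has the additional drift $a_i$. Two particles with different drifts exchange positions at rate
\[
\frac\theta s\Big(1-\frac{s(a_i-a_j)}{2(y_i-y_j)}\Big)^2+\frac{\theta s\,\big(L^2-(a_i-a_j)^2\big)}{4(y_i-y_j)^2}.
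\]
We will not need to construct this process, as the following analytic statement is enough.

\begin{prop}\label{P1}
Let $t\ge t_0(a)$, and let $f\ge0$ be an invariant test function. Then, in each of the three cases,
\[
U_{e^{t\cL}f}(a,b)\ge0\qquad\text{for all }b\in\R^N .
\]
\end{prop}

\begin{proof}
We first check a minimum principle. Let $v\ge0$ be a test function with $v(y^0)=0$. We claim that
\begin{equation}\label{4.6}
\mathcal A_sv(y^0)\ge0\qquad(0<s\le1).
\end{equation}
Indeed $\nabla v(y^0)=0$ and $\Delta v(y^0)\ge0$. If $y^0_\alpha$ is not a pole of $g$, the summand of (\ref{4.3}) labelled by $\alpha$ equals $k_\alpha r_\alpha(s,y^0)v(\sigma_\alpha y^0)$. This is nonnegative by Lemma \ref{L4}. If $y^0_\alpha$ is a pole, the summand is nonnegative by the calculation in the Appendix. This proves (\ref{4.6}).

Next we choose an invariant test function $\phi>0$ as follows.
\begin{itemize}
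\item In the flat case $\phi=(1+|y|^2)^M$.
\item In the hyperbolic case $\phi=\sum_{\mu\in P,\,|\mu|\le M}e^{\langle\mu,y\rangle}$.
\item In the circular case $\phi=1$.
\end{itemize}
In the first two cases we take $M$ so large that $u_s(y)/\phi(y)\to0$ as $|y|\to\infty$, uniformly in $s$. Since $\phi$ is invariant, $\mathcal A_s\phi=\partial_a\phi+\tau(s)\cL\phi$. The operators $\partial_a$ and $\cL$ preserve the polynomials of degree at most $2M$ in the flat case, and the span of the exponentials with $|\mu|\le M$ in the hyperbolic case. Every element of these spaces is bounded by a multiple of $\phi$. Hence in all cases $\mathcal A_s\phi\le C\phi$, with $C$ independent of $s$.

Suppose for the moment that $u_s$ is real. For $\varepsilon>0$ put $v_s=u_s+\varepsilon e^{(C+1)s}\phi$. Then $v_0>0$, and by Lemma \ref{L3}
\begin{equation}\label{4.7}
\partial_sv_s>\mathcal A_sv_s\qquad(0<s\le1).
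\end{equation}
Either the $v_s$ are periodic, or they are all positive outside one compact set. So if $v_s$ fails to stay positive, there is a first time $s_0>0$ at which $v_{s_0}\geq0$ vanishes at some point $y^0$. At $(s_0,y^0)$ we have $\partial_sv_s\le0$, whereas (\ref{4.6}) and (\ref{4.7}) give $\partial_sv_s>0$. Hence $v_1>0$, and letting $\varepsilon\to0$ gives $u_1\ge0$.

Reality of $u_s$ is in question only in the circular case. There $\mathcal A_s$ has real coefficients, so $\pm\operatorname{Im}u_s$ solve the same equation with initial value zero. The argument just given shows that both are nonnegative. Thus $\operatorname{Im}u_s=0$.
\end{proof}

\section{Product formulas}

To pass from test functions to measures we use the theorem of Haviland \cite{Ha}. It states that if $K\subset\R^n$ is closed, and a linear functional on polynomials is nonnegative on every polynomial which is nonnegative on $K$, then the functional is integration against a positive measure on $K$. We write $f^W$ for the average of $f$ over $W$, and $\overline{\mathcal C}$ for the closed Weyl chamber.

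\begin{thm}\label{T1}
Let $R$ be any reduced root system and $k\ge0$ any multiplicity. Let $a,b\in\R^N$, and suppose that
\[
t\ge\max_\alpha\frac{\langle\alpha,a\rangle^2}{8|\alpha|^2}.
\]
Then there are unique probability measures $\tilde\mu$ and $\mu$ on $\overline{\mathcal C}$ such that, for all $\zeta\in\mathbb C^N$,
\begin{align}
\int J(c,\zeta)\,\tilde\mu(dc)&=e^{t\sum_i\zeta_i^2}\,\frac1{|W|}\sum_wE(a,w\zeta)E(b,w\zeta),\label{5.1}\\
\int J(c,\zeta)\,\mu(dc)&=e^{t\sum_i\zeta_i^2}\,J(a,\zeta)J(b,\zeta).\label{5.2}
\end{align}
In particular (\ref{1.4}) holds for every $N$ and every $\beta>0$.
\end{thm}

\begin{proof}
The lower bound on $t$ is the flat value of $t_0(a)$. By Proposition \ref{P1} the functional
\[
f\mapsto U_{e^{t\cL}f^W}(a,b)
\]
is nonnegative on nonnegative polynomials, and it takes the value $1$ at $f=1$. By Haviland's theorem it is given by a probability measure on $\R^N$. Let $\tilde\mu$ be the image of this measure in $\overline{\mathcal C}$.

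It follows from (\ref{2.3}) that
\[
E_m(a,\cD)\,\cL^{\,l}E_n(\cdot,\zeta)=E_m(a,\zeta)\Big(\sum_i\zeta_i^2\Big)^lE_{n-m-2l}(\cdot,\zeta),
\]
where terms of negative index are zero. Replace $\zeta$ by $w\zeta$, average over $w$, and use (\ref{2.5}). We find that $\int J_n(c,\zeta)\tilde\mu(dc)$ is the part of degree $n$ in $\zeta$ of the right hand side of (\ref{5.1}).

It remains to sum over $n$ under the integral. For real $\xi$ put
\[
Q(c,\xi)=\sum_{n\text{ even}}J_n(c,\xi)=\int\cosh\langle\eta,\xi\rangle\,\nu_c(d\eta).
\]
By (\ref{2.4}) the terms of this series are nonnegative. The right hand side of (\ref{5.1}) is entire, so $Q(\cdot,\xi)$ is $\tilde\mu$-integrable by monotone convergence. Again by (\ref{2.4}),
\[
\sum_n|J_n(c,\zeta)|\le\int e^{|\langle\eta,\operatorname{Re}\zeta\rangle|+|\langle\eta,\operatorname{Im}\zeta\rangle|}\,\nu_c(d\eta)
\le Q(c,2\operatorname{Re}\zeta)+Q(c,2\operatorname{Im}\zeta).
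\]
Dominated convergence now gives (\ref{5.1}).

The hypothesis is unchanged when $a$ is replaced by $wa$, and averaging over $w$ gives (\ref{5.2}). Uniqueness follows on symmetrizing the measures over $W$, because the Dunkl transform is injective on finite measures \cite{RV98}. Finally (\ref{5.2}) is symmetric in $a$ and $b$, so (\ref{1.4}) follows from (\ref{4.2}).
\end{proof}

\begin{thm}\label{T2}
Let $R$ be any crystallographic root system and $k\ge0$ any multiplicity. Let $a,b\in\R^N$.
\begin{itemize}
\item[(i)] If $t$ is at least the hyperbolic value of $t_0(a)$, there is a probability measure $\mu$ on $\R^N$ such that, for all dominant $\lambda$,
\[
\int P_\lambda(c)\,\mu(dc)=e^{t\epsilon_\lambda}P_\lambda(a)P_\lambda(b).
\]
\item[(ii)] If $|a_\alpha|<2\pi$ for all $\alpha$, and $t$ is at least the circular value of $t_0(a)$, there is a probability measure $\mu$ on the torus such that, for all dominant $\lambda$,
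\[
\int P_\lambda(ic)\,\mu(dc)=e^{-t\epsilon_\lambda}P_\lambda(ia)P_\lambda(ib).
\]
\end{itemize}
\end{thm}

\begin{proof}
In either case consider the functional on test functions
\[
f\mapsto\frac1{|W|}\sum_wU_{e^{t\cL}f^W}(wa,b).
\]
By Proposition \ref{P1} it is nonnegative on nonnegative functions. By (\ref{3.3}) its values on the $P_\lambda$ are the stated right hand sides, and in particular its value at $1$ is $1$.

For (i), let $\omega_1,\dots,\omega_N$ be a basis of $P$. The map $y\mapsto(e^{\pm\langle\omega_j,y\rangle})_j$ identifies $\R^N$ with a closed subset of $\R^{2N}$, on which the polynomials restrict to the test functions. Haviland's theorem gives $\mu$. For (ii) the same argument applies with the functions $\cos\langle\omega_j,y\rangle$ and $\sin\langle\omega_j,y\rangle$.
\end{proof}

In type $A$ the thresholds are the last two entries of (\ref{4.2}). For $\beta=1,2,4$, part (i) then describes the product of positive definite matrices with spectra $e^{a}$ and $e^b$, followed by Brownian motion on such matrices. Part (ii) is the counterpart for the circular ensembles.

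\section{The finitized bead process}

The Gaussian term enters the corners process in a simple way. Write $d(a)$ for the random diagonal in (\ref{1.2}). For the finitized bead process $a=(1^q,0^p)$, and $L(a)=1$ whatever the size of the hexagon.

\begin{cor}
Let $\beta>0$, $N=p+q$, $b\in\R^N$ and $t\ge1/16$. There is a $\beta$-corners process with random top line whose diagonal has the law of
\[
d(1^q,0^p)+d(b)+\sqrt{2t}\,Z .
\]
Here the three terms are independent and $Z$ is a standard Gaussian vector. The law of the top line is uniquely determined.
\end{cor}

\begin{proof}
Choose the top line according to the measure $\mu$ of (\ref{5.2}), and generate the other lines by (\ref{1.1}). By (\ref{1.2}) the two sides of (\ref{5.2}) are the Laplace transforms of the two laws in question. Uniqueness is part of Theorem \ref{T1}.
\end{proof}

A second application concerns a single line. It is shown in \cite{FFN} that the particles on line $j$ form the Jacobi ensemble with density proportional to
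\begin{equation}\label{6.1}
\prod_{i=1}^nx_i^{u}(1-x_i)^{v}\prod_{i<l}|x_i-x_l|^\beta ,
\end{equation}
where $\beta=2$, $u=|p-j|$ and $v=|q-j|$. Replacing $x$ by $1-x$ if necessary, we may suppose $u\ge v$.

For general parameters let $\mathcal P_\lambda$ be the symmetric orthogonal polynomials of Heckman and Opdam for (\ref{6.1}), normalized by $\mathcal P_\lambda(0)=1$, and put
\[
\epsilon_\lambda=\sum_i\lambda_i\big(\lambda_i+u+v+1+\beta(n-i)\big).
\]
For $n=1$ and $u\ge v\ge-\frac12$, the products $\mathcal P_\lambda(x)\mathcal P_\lambda(y)$ are represented by a probability measure, by a theorem of Gasper \cite{Ga}. In several variables we obtain the following.

\begin{cor}
Let $n\ge1$, $\beta>0$ and $u\ge v\ge-\frac12$. Let $x,y\in[0,1]^n$ and $0<\gamma\le1-\max_ix_i$. There is a probability measure $\mu$ on $[0,1]^n$ such that, for all partitions $\lambda$ with at most $n$ parts,
\[
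\int\mathcal P_\lambda(z)\,\mu(dz)=\gamma^{\epsilon_\lambda}\,\mathcal P_\lambda(x)\mathcal P_\lambda(y).
\]
\end{cor}

\begin{proof}
Take $R=BC_n$, and give the roots $e_i$, $2e_i$ and $e_i\pm e_l$ the multiplicities $u-v$, $v+\frac12$ and $\beta/2$. The substitution $x_i=\sin^2(a_i/2)$ carries the weight of Section 3 to (\ref{6.1}), and $P_\lambda(ia)$ to $\mathcal P_\lambda(x)$. The eigenvalue $\langle\lambda,\lambda+2\rho\rangle$ is the stated $\epsilon_\lambda$.

Choose $a_i\in[0,\pi)$ and put $A=\max_ia_i$. Inspecting the three kinds of root in (\ref{4.1}) gives $\tau_0(s)\le A\tan(sA/2)$. Hence
\[
t_0(a)\le-2\log\cos(A/2)=-\log\big(1-\max_ix_i\big).
\]
Now apply Theorem \ref{T2}(ii) with $e^{-t}=\gamma$.
\end{proof}

\section{Removing the Gaussian term}

The square (\ref{4.5}) vanishes for some $z$, so the rates of Section 4 cease to be nonnegative if $\tau_0$ is lowered. The case $t=0$ therefore needs a different construction. At first sight such a construction must respect all the invariant Dunkl operators. We show here that the Laplacian alone suffices.

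We return to the flat case. Put $\gamma_k=\sum_\alpha k_\alpha$ and $w_k(c)=\prod_\alpha|c_\alpha|^{2k_\alpha}$. The heat semigroup on $\overline{\mathcal C}$, which in type $A$ is Dyson Brownian motion, has the transition kernel \cite{R98}
\begin{equation}\label{7.1}
H_t(b,dc)=M_k\,t^{-N/2-\gamma_k}e^{-(|b|^2+|c|^2)/4t}\,J(b,c/2t)\,w_k(c)\,dc
\end{equation}
for a constant $M_k$. It satisfies $H_tJ(\cdot,\xi)=e^{t|\xi|^2}J(\cdot,\xi)$ for real $\xi$.

\begin{prop}
Let $K(b,dc)$ be a Markov kernel on $\overline{\mathcal C}$ which is supported on $|c-b|\le\ell$ for some constant $\ell$. Suppose that $KH_t=H_tK$ for all $t>0$. Then, for all $b\in\overline{\mathcal C}$ and $\xi\in\R^N$,
\[
\int J(c,\xi)\,K(b,dc)=J(b,\xi)\int J(c,\xi)\,K(0,dc).
\]
In particular, if $K(0,\cdot)=\delta_a$, then $\mu=K(b,\cdot)$ is a probability measure solving (\ref{1.3}).
\end{prop}

\begin{proof}
We may take $\xi\in\overline{\mathcal C}$. Put $\Phi(b)=\int J(c,\xi)K(b,dc)$. By (\ref{2.4}) and the symmetry of $J$, for $b,c\in\overline{\mathcal C}$ we have
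\[
J(c,\xi)\le e^{|c-b||\xi|}J(b,\xi),\qquad J(c,\xi)\le e^{\langle c,\xi\rangle}.
\]
Hence $0\le\Phi(c)\le e^{\ell|\xi|}e^{\langle c,\xi\rangle}$.

The commutation relation gives $H_t\Phi=e^{t|\xi|^2}\Phi$. Writing this out by means of (\ref{7.1}), with $c=2tz$, we obtain
\begin{equation}\label{7.2}
\Phi(b)=e^{-|b|^2/4t}\int J(b,z)\,m_t(dz),
\end{equation}
where $m_t$ is the image of the measure $e^{-t|\xi|^2}\Phi(c)H_t(0,dc)$. Putting $b=0$ shows that $m_t$ has total mass $\Phi(0)$. The bound on $\Phi$ gives
\[
m_t(dz)\le C\,t^{N/2+\gamma_k}e^{-t|z-\xi|^2}w_k(z)\,dz ,
\]
with $C$ independent of $t$. Since $J(b,z)\le e^{|b||z|}$, the contribution to (\ref{7.2}) from outside any neighbourhood of $\xi$ tends to zero as $t\to\infty$. The same is true of the mass of $m_t$ there. It follows that $\Phi(b)=\Phi(0)J(b,\xi)$.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
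\setcounter{equation}{0}

Here we complete the proof of (\ref{4.6}). Let $v\ge0$ be a test function with $v(y^0)=0$, and suppose that $y^0_\alpha$ is a pole of $g$. This means $y^0_\alpha=0$, or $y_\alpha^0\in2\pi\mathbb Z$ in the circular case. The summand of (\ref{4.3}) labelled by $\alpha$ is continuous, so we may evaluate it along the line $y=y^0+\delta\alpha$.

Put $\psi(\delta)=v(y^0+\delta\alpha)$, so that $\psi'(0)=0$ and $\psi''(0)\ge0$. Along the line, $\partial_\alpha v=\psi'(\delta)$ and $v(\sigma_\alpha y)=\psi(-\delta)$. In the circular case the second identity uses the fact that $4\pi\alpha/|\alpha|^2$ is a period of $v$. As $\delta\to0$,
\[
g(y_\alpha)=\frac1{\delta|\alpha|^2}+O(\delta),\qquad g'(y_\alpha)=O(\delta^{-2}),\qquad \psi(-\delta)-\psi(\delta)=O(\delta^3).
\]
Thus $r_\alpha(s,y)=O(\delta^{-2})$, and the reflection term tends to zero. What remains is
\begin{equation}
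\lim_{\delta\to0}2k_\alpha\tau(s)g(y_\alpha)\psi'(\delta)=\frac{2k_\alpha\tau(s)}{|\alpha|^2}\,\psi''(0)\ge0,
\end{equation}
as required.

\end{document}
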